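\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\HH{\mathbb H}
\def\fS{\mathfrak S}
\def\eps{\varepsilon}
\def\bs{\backslash}
\def\bv{\mathbf v}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title[Smooth rational curves of large degree]
{The maximal number of smooth rational curves of large degree on a $K3$-surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal number of smooth rational curves of degree~$d$ on a
smooth $K3$-surface of a fixed degree, e.g., on a spatial quartic, has order
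$d^{17}/\log d$. For the curves of degree at most~$d$, we find the exact
asymptotics, as well as the order of magnitude uniformly in both degrees.
\end{abstract}

\maketitle

\section{Introduction}

Barth and Bauer~\cite{BB} asked how many smooth rational curves of a given degree
can lie on a smooth quartic surface. As in~\cite{Bauer1,D800}, let $N_{2n}(d)$ be
the largest number of such curves of degree~$d$ on a smooth $K3$-surface
$X\subset\mathbb P^{n+1}$ of degree $2n\ge4$. Let $N_{2n}(\le d)$ be the same
maximum for the curves of degree at most~$d$. (The ground field is~$\mathbb C$.)

Most known results deal with $d$ small, either in absolute terms or relative
to~$n$. The case of lines is settled (see~\cite{Dlines}); for conics, one has
$N_6(2)=285$ and $N_4(2)\ge800$ (see~\cite{Dsextics,D800}). If $n>50d^2$, then
$N_{2n}(\le d)\le24$ (see~\cite{Miyaoka,RS}), and Degtyarev and Rams~\cite{DR}
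computed $N_{2n}(d)$ for $n$ large as compared to~$d$. In the opposite range,
Bauer~\cite{Bauer2} proved that $N_4(d)\ge16$ for all~$d$. On a \emph{fixed}
surface, Baragar~\cite{Baragar} and Dolgachev~\cite{Dolgachev} counted the curves
in an orbit of the automorphism group; the growth exponent is the Hausdorff
dimension of a limit set. I am not aware of an earlier determination of the growth
of the maximum over all surfaces.

This maximum is governed by two competing effects:
\begin{itemize}
\item if $\det\NS(X)$ is small, there are many $(-2)$-classes of large degree, but
almost all of them are reducible;
\item if $\det\NS(X)$ is large, a typical $(-2)$-class is irreducible, but such
classes are scarce.
\end{itemize}
We show that the balance is reached when the determinant has order $\log^2d$.

\begin{theorem}[see \S\ref{proof.exact}]\label{th.exact}
For each fixed $n\ge2$ and all sufficiently large~$d$,
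\[
N_{2n}(d)\asymp\frac{d^{17}}{\log d}.
\]
\end{theorem}

\begin{theorem}[see \S\ref{proof.asymptotic}]\label{th.asymptotic}
For each fixed $n\ge2$, as $d\to\infty$,
\[
N_{2n}(\le d)\sim\frac1{437580\,e}\cdot\frac{d^{18}}{n^9\log d},
\qquad e=2.718\ldots
\]
For $d$ large, every surface attaining this maximum has Picard rank~$20$ and
$|\det\NS(X)|\asymp\log^2d$.
\end{theorem}

\begin{theorem}[see \S\ref{proof.uniform}]\label{th.uniform}
For all $n\ge2$ and $d\ge1$, with absolute implied constants,
\[
N_{2n}(\le d)\asymp1+\frac{(d^2/n)^9}{\log(2+d/n)}.
\]
\end{theorem}

Theorem~\ref{th.uniform} joins the range of~\cite{Miyaoka,RS,DR} to that of
Theorem~\ref{th.asymptotic}. All three statements concern growth; they do not give
particular values such as $N_4(2)$.

The idea is as follows. In Picard rank~$20$, the ample cone is a convex polyhedron
in the hyperbolic $19$-space. A geodesic crosses the mirrors of $(-2)$-classes at
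an average rate $\kappa\asymp|\det\NS(X)|^{-1/2}$. We prove that a ray stays in the
ample cone for time~$\tau$ with probability at most about $e^{-\kappa\tau}$,
typically with equality. The number of curves is proportional to
$\kappa e^{-\kappa\tau}e^{18\tau}$, where $\tau\sim\log d$, and this is largest for
$\kappa=1/\tau$.

The tools are classical. We use Vinberg's irreducibility criterion~\cite{Vinberg},
Siegel's mean value formula~\cite{Siegel,Weil}, the circle method, and spectral
counting in the manner of Lax--Phillips~\cite{LP}. The idea of deducing a spectral
gap for an infinite cover from that of a finite volume piece appears
in~\cite{Brooks,Lehnert}, and the disjoint horoballs in \S\ref{proof.uniform} are
borrowed from~\cite{Sullivan1}. The main work is to make the count uniform in the
lattice.

\section{The N\'eron--Severi lattice}

Below, $c$ and $C$ are positive absolute constants, which may change from line to
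line. Implied constants are absolute unless stated otherwise. A \emph{reduced}
basis of a Euclidean lattice is one reduced in the sense of Minkowski.

\subsection{The ample cone (see \cite{SD,Vinberg})}\label{s.cone}
Let $X$ be a projective $K3$-surface, $N:=\NS(X)$, $\rho:=\operatorname{rk}N\le20$,
and $\Delta:=|\det N|$. Let $\HH\subset N\otimes\R$ be the sheet of the hyperboloid
$x^2=1$ that meets the ample cone. A \emph{root} is a vector $r\in N$ with $r^2=-2$,
and its \emph{mirror} is $r^\perp\cap\HH$. The ample cone cuts out an open chamber
$\Omega\subset\HH$ of the group~$W$ generated by the reflections in roots.

The classes of smooth rational curves are the \emph{walls}, i.e., the roots that
are positive on~$\Omega$ and whose mirrors bound~$\Omega$. Distinct walls have
$r\cdot r'\ge0$. Any other root positive on~$\Omega$ is a sum of at least two
walls, and it has negative product with one of them. A nef class~$h$ with
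$h^2\ge4$ is very ample unless $h=2b$, $b^2=2$, or there is $v\in N$ such that
\begin{equation}\label{eq.bad}
v^2=-2,\ v\cdot h=0\qquad\text{or}\qquad v^2=0,\ v\cdot h\in\{1,2\}.
\end{equation}

For $x\in\HH$, consider the Euclidean norm $|u|_x^2:=2(u\cdot x)^2-u^2$. One has
$|u\cdot v|\le|u|_x|v|_x$ and $|u|_y\le e^{\dist(x,y)}|u|_x$. For $x\in\Omega$, put
\[
Y(x):=\max\Bigl\{1,\max_{0\ne u\in N}|u|_x^{-1}\Bigr\},\quad
\varrho(x):=\min\{1,\dist(x,\partial\Omega)\},\quad
Z(x):=\frac{\Delta Y(x)}{\varrho(x)}.
\]
The function $Y$ is defined on all of~$\HH$. Since distinct walls satisfy
$|r-r'|_y\ge2$ for any $y\in\HH$, \emph{a unit ball in~$\HH$ meets the mirrors of
$O(1)$ walls}.

Let $x\in\bar\Omega$, and let $\sigma$ be the invariant probability measure on the
unit sphere in~$x^\perp$. A direction~$\omega$ defines the ray
$x_t(\omega):=x\cosh t+\omega\sinh t$. Write a root~$r$ with $r\cdot x\ge0$ as
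\[
r=\sqrt2\,(x\sinh t_r+\omega_r\cosh t_r).
\]
Then $t_r$ is the distance from $x$ to the mirror. A ray at angle~$\vartheta$
to~$\omega_r$ meets the mirror by time~$t$ if and only if
\begin{equation}\label{eq.cross}
\cos\vartheta\ge\tanh t_r\coth t.
\end{equation}
Let $\nu(x,\tau)$ be the number of walls with $t_r\le\tau$. For two such walls, the
inequality $r\cdot r'\ge0$ shows that the angle between $\omega_r$ and
$\omega_{r'}$ has cosine at most $\tanh^2\tau$. Thus, these directions are
$ce^{-\tau}$-separated, and
\begin{equation}\label{eq.packing}
\nu(x,\tau)\ll e^{(\rho-2)\tau}.
\end{equation}
If $h$ is ample of square~$2n$, we take
\begin{equation}\label{eq.x}
x:=h/\sqrt{2n},\qquad\sinh\tau:=d/(2\sqrt n).
\end{equation}
Then $\nu(x,\tau)$ is the number of smooth rational curves of degree at most~$d$.
Since $n|u|_x^2\in\Z$ and $r\cdot h\ge1$ for each wall, we have $Y(x)\le\sqrt n$ and
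$\varrho(x)\gg1/\sqrt n$.

\subsection{Siegel's formula (see \cite{Siegel,Weil})}\label{s.Siegel}
Assume that $\rho=20$. Then $N\cong U\oplus2E_8\oplus(-T)$, where $U$ is the
hyperbolic plane, $E_8$ is negative definite, and $T$ is an even positive definite
lattice of rank~$2$. Every such~$T$ occurs, and $N$ is unique in its genus
(see~\cite{SI,Nikulin}). Let $G$ be the isometry group of~$\HH$, and put
$\Gamma:=G\cap O(N)$ and $V:=\vol(\Gamma\bs\HH)$.

Let $B$ be an even symmetric integral $(k\times k)$-matrix, $k\le3$. Let
$\mathcal V_B$ be the set of linearly independent $k$-tuples~$\bv$ in $N\otimes\R$
with Gram matrix~$B$. It is a fiber of the map
$q(\bv):=(\frac12v_i^2,\ v_i\cdot v_j)_{i<j}$, so it carries the Leray measure
$\mu_B:=d\bv/dq$; here, the Lebesgue measure is such that $N$ has covolume
$\sqrt\Delta$. The Siegel--Weil formula states that, for $\phi\ge0$ and the
invariant probability measure~$dg$,
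\begin{equation}\label{eq.SW}
\int_{\Gamma\bs G}\ \sum_{\bv\in N^k\cap\mathcal V_B}\phi(g^{-1}\bv)\,dg
=\Delta^{-k/2}\,\fS(B)\int_{\mathcal V_B}\phi\,d\mu_B.
\end{equation}
Here, $\fS(B)=\prod_p\alpha_p(B)$ is the product of the local densities of~$q$.

The density $\alpha_p$ is a sum of normalized Gauss sums indexed by the symmetric
$(k\times k)$-matrices~$A$ over $\Q_p/\Z_p$. Since $N$ has a unimodular summand of
rank~$18$, the square of the modulus of such a sum is at most
$[\Z_p^k:\ker A]^{-18}$. Hence, each of the fewer than $p^{6j}$ matrices of
order~$p^j$ contributes at most $p^{-9j}$. It follows that
$|\alpha_p-1|\le1/(p^3-1)$ and
\begin{equation}\label{eq.S}
\tfrac34\le\fS(B)\le\tfrac32.
\end{equation}

If $B$ has signature $(1,k-1)$, the stabilizers of the tuples are finite. Unfolding
\eqref{eq.SW}, we obtain Siegel's mass formula
\begin{equation}\label{eq.mass}
M(B):=\sum_{\bv\bmod O(N)}\frac1{|O(N)_\bv|}
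=c_kV\Delta^{-k/2}\,\fS(B)\,|\det B|^{(19-k)/2},
\end{equation}
where $c_k>0$ depends on~$k$ only. We need two consequences.

First, let $k\le2$. A tuple spanning an imprimitive sublattice is obtained from one
of at most $p+1$ extensions of some prime index~$p$. By \eqref{eq.S}
and~\eqref{eq.mass},
\begin{equation}\label{eq.prim}
\text{imprimitive tuples have mass at most }
\sum_p\frac{2(p+1)}{p^{17}}M(B)<\frac{M(B)}{100}.
\end{equation}
Second, if $h^2=2$ and $x=h/\sqrt2$, then $|\cdot|_x^2$ is integral of
determinant~$\Delta$, so a reduced basis has lengths $O(\sqrt\Delta)$. The products
of the basis vectors with each other and with~$h$ determine the orbit of~$h$.
Hence, $M([2])\le\Delta^C$ and
\begin{equation}\label{eq.V}
V\le\Delta^C.
\end{equation}

\subsection{Lattice points on spheres}
The following estimates will take care of large determinants and of curves of one
given degree.

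\begin{lemma}\label{lem.sphere}
Let $K$ be a positive definite integral lattice. A sphere of radius at most
$R\ge2$ in $K\otimes\R$ contains $O(R^{16+o(1)})$ points of~$K$ if
$\operatorname{rk}K\le18$, and $O\bigl(R^{16+o(1)}(1+R(\det K)^{-1/38})\bigr)$ points
if $\operatorname{rk}K=19$. Both bounds are uniform in~$K$.
\end{lemma}

\begin{proof}
In a reduced basis $b_1,b_2,\ldots$, the $i$-th coordinate takes $O(1+R/|b_i|)$
values. We have $|b_i|\ge1$ and, in rank~$19$, also $|b_{19}|\ge(\det K)^{1/38}$.
Fix all coordinates but the first two. It remains to count the points of a plane
lattice on a circle. If there are at least three of them, then $|b_2|\ll R$ and,
with one point taken for the origin, the center has rational coordinates of height
$R^{O(1)}$. The points give solutions to an equation $a^2+Db^2=m$ with
$1\le D,m\le R^{O(1)}$, and there are $R^{o(1)}$ of those by the divisor bound.
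\end{proof}

\begin{lemma}\label{lem.large}
If $\rho=20$ and $\tau\ge1$, then
$\nu(x,\tau)\ll Y(x)\,e^{17\tau+o(\tau)}(1+e^\tau\Delta^{-1/76})$.
\end{lemma}

\begin{proof}
By transference, the covering radius of the dual lattice $N^\vee$ with respect to
$|\cdot|_x$ is $O(Y)$. Hence, there is $u\in N^\vee$ such that $1\le u^2\ll Y^2$ and
$u/\sqrt{u^2}$ is within distance~$1$ of~$x$. Write $u=mu'$ with $u'$ primitive.
On the walls in question, $r\cdot u'$ takes $O(1+Ye^\tau/m)$ values. Each value
confines~$r$ to a sphere of radius $O(e^\tau)$ in a coset of the definite lattice
$u^\perp\cap N$, whose determinant is $\Delta(u')^2\ge\Delta/m^2$ in absolute value.
Apply Lemma~\ref{lem.sphere}, separately for $m\le\Delta^{1/4}$ and
$m>\Delta^{1/4}$.
\end{proof}

\begin{lemma}\label{lem.caps}
Let $K$ be an even positive definite lattice of rank~$19$ such that $K^\vee\!/K$
has at most three generators. Let $m$ be a large integer, $H:=m^{1/100}$,
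$D:=\det K\le H$, and $H^{-1}\le\theta\le1$. Then the number of $v\in K$ with
$|v|^2=2m$ at angle at most~$\theta$ to a given direction is
$O(\theta^{18}m^{17/2}D^{-1/2})$.
\end{lemma}

\begin{proof}
Let $v_0$ be the real vector of square~$2m$ in the given direction, and put
$P:=\theta\sqrt m$. The number in question is $O\bigl(\int_0^1|\Theta|\bigr)$, where
\[
\Theta(\alpha):=\sum_{v\in K}\exp\bigl(\pi i\alpha|v|^2-\pi|v-v_0|^2/P^2\bigr).
\]
Write $\alpha=a/q+b/P^2$ with $\gcd(a,q)=1$, $q\le P$, and $|b|\le P/q$. Apply
Poisson summation modulo~$qK$. The Gauss sums have modulus at most
$(q^{19}q^3)^{1/2}$, by the assumption on $K^\vee\!/K$. Therefore,
\[
|\Theta(\alpha)|\le\frac{P^{19}}{q^8\sqrt D\,(1+b^2)^{19/4}}
\sum_{u\in K^\vee}\exp\Bigl(-\frac{\pi}{s^2}\Bigl|u-\frac{qbv_0}{P^2}\Bigr|^2\Bigr),
\qquad s:=\frac{q\sqrt{1+b^2}}P\le2.
\]
The last sum is $O(\sqrt D)$, as one sees by replacing $s$ with~$2$ and applying
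Poisson summation again. Hence, the range where $q>H$ or $|b|>H$ contributes
$O(P^{17}H^{-6})$ to the integral, which is within the stated bound.

In the remaining range, $s$ and $|qbv_0|/P^2$ are $O(H^4m^{-1/2})$, whereas
$|u|\ge H^{-1/2}$ for $u\ne0$. Thus, the terms $u\ne0$ are exponentially small. The
term $u=0$ contributes at most a constant times
\[
\frac{P^{17}}{\sqrt D}\int_\R
\exp\Bigl(-\frac{2\pi b^2}{\theta^2(1+b^2)}\Bigr)\frac{db}{(1+b^2)^{19/4}}
\ll\frac{P^{17}\theta}{\sqrt D}.\qedhere
\]
\end{proof}

\section{Rays in the ample cone}

In this section, $\rho=20$ unless stated otherwise. For $x\in\Omega$, put
\[
p_t=p_t(x):=\sigma\{\omega\mid x_t(\omega)\in\Omega\}.
\]
As $\Omega$ is convex, this is the probability that a ray from~$x$ meets no mirror
up to time~$t$. In particular, $p_t$ is non-increasing. Let $\Sigma\subset\Gamma$ be
the stabilizer of~$\Omega$, so that $\Gamma=W\rtimes\Sigma$ and
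$\Gamma\bs\HH=\Sigma\bs\bar\Omega$. Denote by $\bar p_t$ the mean of $p_t(x)$ over
$\Sigma\bs\Omega$.

\subsection{The crossing rate}
Put
\[
\kappa:=\frac{(2\pi)^9}{9!}\cdot\frac{\fS([-2])}{\sqrt\Delta}\asymp\Delta^{-1/2}.
\]

\begin{lemma}\label{lem.rate}
One has $\bar p_t=1-\kappa t+O(t^2/\Delta)$.
\end{lemma}

\begin{proof}
In orthonormal coordinates $\R\oplus\R\oplus\R^{18}$, consider the segment
$(\cosh s,\sinh s,0)$, $0\le s\le t$. Let $\xi(g)$ be the number of mirrors crossing
its translate by $g\in\Gamma\bs G$. Then $\bar p_t$ is the probability that $\xi=0$.

Up to sign, the real vectors of square $-2$ orthogonal to a point of the segment
are $(z\sinh s,z\cosh s,w)$, where $|w|^2\le2$ and $z:=(2-|w|^2)^{1/2}$. The Leray
measure is $ds\,dw$, and the ball $|w|^2\le2$ has volume $(2\pi)^9/9!$. By
\eqref{eq.SW}, the mean of~$\xi$ is $\kappa t$.

The product of two such vectors is $-zz'\cosh(s-s')-w\cdot w'$. Fix $s$, $s'$,
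$|w|$, $|w'|$ and let the directions of $w,w'$ vary. Then this product ranges in an
interval of length at most~$4$ and has probability density $O(1/|w||w'|)$. The same
bound holds for the sum of the density over all integers, and it is integrable in
$w,w'$. By \eqref{eq.SW} with $k=2$ and \eqref{eq.S}, the mean of $\xi(\xi-1)$ is
$O(t^2/\Delta)$. It remains to note that
$\xi-\frac12\xi(\xi-1)\le1_{\xi>0}\le\xi$.
\end{proof}

\subsection{The spectrum}
We use the following analogue of Selberg's theorem (see~\cite{EGM,CLPS}). For a
congruence subgroup of the spinor group of an isotropic rational form of signature
$(1,m)$, $m\ge3$, the non-zero spectrum of the Laplacian on the quotient of the
hyperbolic $m$-space lies in $[(2m-3)/4,\infty)$. The group $\Gamma$ contains the
image of such a subgroup with finite index. Hence, the non-zero spectrum of
$\Gamma\bs\HH$ lies in $[\frac14,\infty)$, which is all we need.

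\begin{lemma}\label{lem.spectrum}
The spectrum of the Laplacian on $\Sigma\bs\HH$ below $\frac14$ consists of at most
one simple eigenvalue~$\lambda_0$, and $\lambda_0>0$.
\end{lemma}

\begin{proof}
Let $\ell$ be the distance to~$\bar\Omega$. Consider the vector field
$\zeta:=\tanh\ell\cdot\nabla\ell$, extended by zero to~$\bar\Omega$. It is locally
Lipschitz, because so is the nearest point projection to~$\bar\Omega$. Outside
$\bar\Omega$, the function~$\ell$ is supported from below by the distance to a
supporting hyperplane. Therefore, almost everywhere in that region,
\[
\operatorname{div}\zeta\ge\cosh^{-2}\ell+18\tanh^2\ell\ge1.
\]
Let $E:=\Sigma\bs(\HH\smallsetminus\bar\Omega)$. For a compactly supported
function~$F$ on $\Sigma\bs\HH$, we have
\[
\int_EF^2\le\int F^2\operatorname{div}\zeta=-2\int_EF\,\zeta(F)
\le2\|F\|_{L^2(E)}\|\nabla F\|_{L^2(E)}.
\]
Thus, $\int_E|\nabla F|^2\ge\frac14\int_EF^2$.

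If $F$ is orthogonal to $1_\Omega$, then $F|_{\bar\Omega}$ extends by reflections to
a function of mean zero on $\Gamma\bs\HH$. Hence, the same inequality holds on
$\Sigma\bs\Omega$. The first statement follows from the min-max principle. An
eigenfunction with eigenvalue~$0$ would be constant and, by the inequality on~$E$,
equal to zero.
\end{proof}

Define $\eps\in(0,1)$ by $\eps(18-\eps)=\lambda_0$, letting $\lambda_0:=\frac14$ if
there is no such eigenvalue. Let $A_t$ be the operator of averaging over the spheres
of radius~$t$, so that $p_t=A_t1_\Omega$. It acts at the point $\lambda=s(18-s)$ of
the spectrum, $0\le\operatorname{Re}s\le9$, by the spherical function
\[
\varphi_\lambda(t)=e^{-st}\int\bigl(\sin^2\tfrac\vartheta2
+e^{-2t}\cos^2\tfrac\vartheta2\bigr)^{-s}d\sigma.
\]
For $0\le s\le1$, this is $b(s)e^{-st}+O(e^{-2t})$ with $b(s)\asymp1$. For
$\lambda\ge\frac14$, we have $|\varphi_\lambda(t)|\le\varphi_{1/4}(t)\ll e^{-ct}$.

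\begin{lemma}\label{lem.eps}
One has $\eps=\kappa+O(\Delta^{-1}\log\Delta)$ and $\eps\asymp\Delta^{-1/2}$.
\end{lemma}

\begin{proof}
By the spectral theorem,
$\bar p_t=V^{-1}\langle A_t1_\Omega,1_\Omega\rangle=\bar ae^{-\eps t}+O(e^{-ct})$
for some~$\bar a$. For $t=C\log\Delta$, this gives
$\bar p_{2t}=\bar p_te^{-\eps t}+O(1/\Delta)$. By Lemma~\ref{lem.rate}, for large
$\Delta$ we get $e^{-\eps t}=1-\kappa t+O(t^2/\Delta)$, as required. There are only
finitely many lattices~$N$ with $\Delta$ bounded, and $\eps>0$ for each of them.
\end{proof}

\begin{remark}
By the Torelli theorem and Sullivan's formula~\cite{Sullivan2} for~$\lambda_0$, it
follows that the critical exponent of $\operatorname{Aut}X$ acting on~$\HH$ is
$18-\kappa+O(\Delta^{-1}\log\Delta)$. We do not use this fact.
\end{remark}

Let $\mathcal U\subset\HH$ be the set of points within distance~$1$ of the mirrors of
two roots $r,r'$ with $r\cdot r'\in\{0,1\}$. By \eqref{eq.SW} and~\eqref{eq.S}, we have
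$\vol(\Gamma\bs\mathcal U)\ll V/\Delta$.

\begin{lemma}\label{lem.point}
Let $x\in\Omega$ and $Z:=Z(x)$. There is a number $a=a(x)$ such that, for $t\ge0$,
\begin{gather}
p_t=ae^{-\eps t}+O(Z^Ce^{-ct}),\label{eq.p}\\
\vol\{y\in\mathcal U\mid\dist(x,y)\le t\}\ll e^{18t}(\Delta^{-1}+Z^Ce^{-ct}).
\label{eq.U}
\end{gather}
In particular, for $0\le t'\le t$,
\begin{equation}\label{eq.decay}
p_t=p_{t'}e^{-\eps(t-t')}+O(Z^Ce^{-ct'}).
\end{equation}
\end{lemma}

\begin{proof}
A basis of~$N$ reduced for $|\cdot|_x$ has lengths between $1/Y$ and
$O(Y^{19}\sqrt\Delta)$. An element $\gamma\in\Gamma$ with $\dist(x,\gamma x)\le2$
expands lengths by at most~$e^2$. Counting the images of the basis, we see that
there are at most $Z^C$ such elements. Hence, for $\delta\le1$, averaging over the
ball of radius~$\delta$ about~$x$ is a functional of norm $O(Z^C\delta^{-19/2})$ on
$L^2(\Sigma\bs\HH)$ and on $L^2(\Gamma\bs\HH)$.

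Let $F:=1_\Omega$, and let $F_0$ be its projection to the $\lambda_0$-eigenspace
(or zero, if there is none). By~\eqref{eq.V}, $\|F\|_2\le Z^C$. The mean value
property of~$F_0$ implies that $F_0(x)\ll Z^C$ and that its average over the
$\delta$-ball is $F_0(x)(1+O(\delta))$.

Let $t\ge1$ and $\eta<\frac12$. Choose a probability density~$\chi$ supported on
$[t-\eta,t+\eta]$ with $\chi'\ll\eta^{-2}$, and put
$I_t:=\int\chi(s)A_sF\,ds$. Since $0\le F\le1$, the function $I_t$ is
$O(\eta^{-2})$-Lipschitz on~$\HH$. Replace $I_t(x)$ with the average over the ball of
radius~$\eta^3$ and use the bound $\|A_s(F-F_0)\|_2\ll Z^Ce^{-cs}$. We obtain
\[
I_t(x)=ae^{-\eps t}+O\bigl(Z^C(\eta+\eta^{-29}e^{-ct})\bigr),
\qquad a:=b(\eps)F_0(x).
\]
Take $\eta\asymp e^{-ct/30}$. Since $I_{t+\eta}(x)\le p_t\le I_{t-\eta}(x)$, we get
\eqref{eq.p}; for bounded~$t$, it is trivial.

The same argument applies to $F:=1_{\mathcal U}$ on $\Gamma\bs\HH$, with $F_0$ the
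constant $O(1/\Delta)$ and $\eps$ replaced with~$0$. Integrating the result in~$t$
against $e^{18t}dt$, we get~\eqref{eq.U}.
\end{proof}

\subsection{The number of walls}
We now pass from rays to walls.

\begin{lemma}\label{lem.convex}
Let $x\in\Omega$, $t\ge0$, and let $r$ be a wall. Then $x_s(\omega_r)\in\bar\Omega$
for $0\le s\le t_r$. If $t_r\ge t+1$, then $x_t(\omega)\in\Omega$ for all $\omega$ at
angle less than $c\varrho(x)e^{-2t}$ to~$\omega_r$.
\end{lemma}

\begin{proof}
The point $x_{t_r}(\omega_r)$ is proportional to $x+\frac12(x\cdot r)r$, which has
non-negative product with all walls. This proves the first statement. In the Klein
model centered at~$x$, the convex set $\bar\Omega$ contains the point
$\tanh(t+1)\,\omega_r$ and the Euclidean ball of radius $\tanh\varrho(x)$ about the
origin. Hence, it contains a ball of radius $c\varrho(x)e^{-2t}$ about
$\tanh t\,\omega_r$.
\end{proof}

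Put $\beta:=\int_{-1}^1(1-u^2)^8du=2^{18}/437580$.

\begin{proposition}\label{prop.count}
For $x\in\Omega$, $\tau\ge2$, and $0<\theta\le\frac12$, one has
\[
\frac{\nu(x,\tau)}{\beta\sinh^{18}\tau}
=\bigl(1+O(\theta)\bigr)\eps p_\tau+O_\theta(\Delta^{-1}+Z^Ce^{-c\tau}).
\]
\end{proposition}

\begin{proof}
Let $g(t)$ be the mean number of walls whose mirrors are met by a ray from~$x$ by
time~$t$. Then $g(t)=1-p_t+g_1(t)$, where the non-decreasing function $g_1$ counts
the crossings other than the first one. We start by proving that
\begin{equation}\label{eq.overlap}
g_1(\tau+1)-g_1(\tau-1)\ll\Delta^{-1}+Z^Ce^{-c\tau}.
\end{equation}

Suppose that a ray crosses the mirror of a wall~$r$ during $[\tau-1,\tau+1]$ and has
crossed that of another wall~$r'$ by then. Then $r\cdot r'\in\{0,1\}$: otherwise,
$(r+r')^2\ge0$ and $r+r'$ would be positive on all of~$\HH$. Put
$u:=\max\{t_r,t_{r'}\}\le\tau+1$. By~\eqref{eq.cross}, the direction of the ray lies
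in a band of angular width $O(e^{-\tau})$ and in a cap of radius $O(e^{-u})$. Thus,
such directions have measure $O(e^{-\tau-17u})$.

To count the pairs with $t_r,t_{r'}\le u$, project $x$ orthogonally to
$r^\perp\cap r'^\perp$. We obtain a point at distance at most $u+O(1)$ from~$x$, and
the unit ball about this point lies in~$\mathcal U$. These balls overlap with bounded
multiplicity, see \S\ref{s.cone}. By~\eqref{eq.U}, there are
$O\bigl(e^{18u}(\Delta^{-1}+Z^Ce^{-cu})\bigr)$ pairs. Summation over the integers
$u\le\tau+2$ gives~\eqref{eq.overlap}.

Next, we recover $\nu$ from~$g$. On the $18$-sphere, $\cos\vartheta$ has density
$\beta^{-1}(1-u^2)^8$. Put $y:=\sinh^2t$ and $y_r:=\sinh^2t_r$. Differentiating the
measure of the cap~\eqref{eq.cross}, we find
\[
\beta y^9g'(t)=\sum_{\text{walls}}\frac{\tanh t_r}{(1+y_r)^8}\,(y-y_r)_+^8.
\]
Let $\psi$ be a smooth non-increasing function that drops from $1$ to~$0$ on the
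interval $[1-\theta,1]$ or on $[1,1+\theta]$. Put $y_0:=\sinh^2\tau$ and
$\chi(y):=y^8\psi(y/y_0)$. By Taylor's formula,
$\chi(y_r)=-\frac1{8!}\int\chi^{(9)}(y)(y-y_r)_+^8\,dy$. Therefore,
\begin{equation}\label{eq.smooth}
\sum_{\text{walls}}\psi(y_r/y_0)\tanh^{17}t_r=\beta y_0^9\int\Xi(t)\,dg(t),
\qquad
\Xi:=-\frac{y^9\chi^{(9)}(y)}{8!\,y_0^9}\,\frac{dy}{dt}.
\end{equation}
The function $\Xi$ is supported on $[\tau-1,\tau+1]$, and $\Xi,\Xi'=O_\theta(1)$.
Integration by parts gives $\int\Xi\,dt=9\int_0^\infty u^8\psi(u)\,du=1+O(\theta)$.

By~\eqref{eq.overlap}, we may replace $dg$ with $-dp_t$ within the stated error.
By~\eqref{eq.p},
\[
-\int\Xi\,dp_t=\int\Xi'p_t\,dt
=\eps p_\tau\int\Xi\,dt+O_\theta(\eps^2+Z^Ce^{-c\tau}),
\]
and $\eps^2\ll\Delta^{-1}$. By~\eqref{eq.packing}, dropping the factors
$\tanh^{17}t_r$ changes \eqref{eq.smooth} by $O(e^{16\tau})$. The two choices
of~$\psi$ now give a lower and an upper bound on $\nu(x,\tau)$.
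\end{proof}

\begin{proposition}\label{prop.upper}
There is an absolute constant $\eta>0$ with the following property. Let
$\tau\to\infty$, and let the surface~$X$, of any Picard rank, and the point
$x\in\Omega$ vary so that $Y(x)/\varrho(x)\le e^{\eta\tau}$. Then
$\nu(x,\tau)\ll e^{18\tau}/\tau$. If $\rho\le19$, or $\Delta/\tau^2$ tends to $0$
or~$\infty$, then $\nu(x,\tau)=o(e^{18\tau}/\tau)$.
\end{proposition}

\begin{proof}
If $\rho\le19$, use~\eqref{eq.packing}. If $\rho=20$ and $\Delta\ge e^{100\eta\tau}$,
use Lemma~\ref{lem.large}. Otherwise, $Z\le e^{101\eta\tau}$. For $\eta$ small
enough, \eqref{eq.decay} with $t'=\tau/6$ gives
\[
p_\tau\le p_{\tau/3}\le e^{-\eps\tau/6}+O(e^{-c\tau}).
\]

Assume that $\Delta\le\tau^{3/2}$, so that $\eps\tau\gg\tau^{1/4}$. For the walls with
$\tau/3+1\le t_r\le\tau$, the caps of radius $ce^{-\tau}$ about~$\omega_r$ are
disjoint. By Lemma~\ref{lem.convex}, their union has measure at most $p_{\tau/3}$.
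Hence, $\nu(x,\tau)\ll e^{18\tau}p_{\tau/3}+e^{6\tau}=o(e^{18\tau}/\tau)$.

If $\Delta\ge\tau^{3/2}$, Proposition~\ref{prop.count} gives
$\nu(x,\tau)\ll e^{18\tau}\bigl(\eps e^{-\eps\tau/6}+o(1/\tau)\bigr)$. Both statements
follow from $\eps\asymp\Delta^{-1/2}$.
\end{proof}

\section{The construction}

For $\Delta=4D-1$, let $N_\Delta$ be the lattice of \S\ref{s.Siegel} with
$T=\bigl[\begin{smallmatrix}2&1\\1&2D\end{smallmatrix}\bigr]$. In this section,
$N=N_\Delta$. We find the polarizations by averaging.

\subsection{Good pairs}
Consider the pairs $(h,r)$ in~$N$ with the Gram matrix
\[
B_{n,d}:=\begin{bmatrix}2n&d\\d&-2\end{bmatrix};
\]
we allow $n=0$. Such a pair is \emph{good} if it spans a primitive sublattice and
there is no $v\in N$ of any of the following types:
\begin{enumerate}
\item\label{i.a} $v^2=-2$ and $v\cdot h=0$;
\item\label{i.b} $v^2=-2$, $0<v\cdot h<d$, and $v\cdot r<0$;
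\item\label{i.c} (only if $n>0$) $v^2=0$ and $v\cdot h\in\{1,2\}$.
\end{enumerate}
Let $n\ge2$, and let $(h,r)$ be a good pair. Applying an element of $\pm W$, we can
make $h$ nef. By \S\ref{s.cone}, $h$ is then very ample and $r$ is a smooth rational
curve of degree~$d$.

\begin{lemma}\label{lem.good}
Assume that either $n=0$ and $d\ge1$, or $2\le n\le d^2$ and $d\ge3$. If
$\Delta\ge C\log^2(2d)$, then the good pairs carry at least half of the mass
$M(B_{n,d})$.
\end{lemma}

\begin{proof}
By~\eqref{eq.mass}, $M(B_{n,d})\asymp Vd^{17}/\Delta$. In view of~\eqref{eq.prim}, it
suffices to estimate the mass of the primitive pairs admitting a vector~$v$ as
above. Put $i:=v\cdot h$ and $j:=-v\cdot r$.

The vectors $h,r,v$ are linearly independent. Otherwise, $v=ah+br$ with $a,b\in\Z$,
and then $i^2-2nv^2=b^2(d^2+4n)$. The left hand side is less than $d^2+4n$, so $b=0$.
But no multiple of~$h$ is of any of the three types.

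It follows that the Gram determinant of $h,r,v$ is positive. It equals
\[
2d^2+2i^2-2ijd+2n(4-j^2)\quad\text{or}\quad2i^2-2ijd-2nj^2
\]
for types \eqref{i.a}, \eqref{i.b} or for type~\eqref{i.c}, respectively. For
type~\eqref{i.b}, positivity gives $1\le j\le6d/i$. For the other types and $n>0$, it
gives $j=O(d)$. For type~\eqref{i.a} and $n=0$, we can assume that $0\le j<d$, by
adding to~$v$ a multiple of~$h$. Thus, there are $O(d\log2d)$ Gram matrices, each of
determinant $O(d^2)$. By~\eqref{eq.mass}, the total mass of the triples is
$O(Vd^{17}\Delta^{-3/2}\log2d)$, and it bounds the mass of the pairs in question.
\end{proof}

Let $2\le n\le d^2$, $d\ge3$, and choose $\Delta\asymp\log^2d$ as in the lemma. Take a
random orbit of vectors $h$ of square~$2n$, with probability proportional to
$1/|O(N)_h|$. By~\eqref{eq.mass}, the expected number of good pairs $(h,r)$ is at
least
\begin{equation}\label{eq.lower}
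\frac{M(B_{n,d})}{2M([2n])}\gg\frac{d^{17}}{n^9\log d}.
\end{equation}

\subsection{Polarizations close to an elliptic pencil}
When $n$ is large, one can do better by placing $h$ near a cusp.

\begin{proposition}\label{prop.cusp}
If $n\ge\sqrt d$ and $d^2/n$ is sufficiently large, then
\[
N_{2n}(\le d)\gg\frac{(d^2/n)^9}{\log(2+d/n)}.
\]
\end{proposition}

\begin{proof}
Put $m:=\lceil3\max\{1,n/d\}\rceil$ and $k_0:=\lfloor md/2n\rfloor\ge1$. Choose a
prime $\Delta\equiv3\bmod4$ such that $\Delta\ge C\log^2(2k_0)$ and
$\Delta\asymp\log^2(2+d/n)$. Our assumptions make $n/(m^2\Delta)$ as large as we wish.

As $\Delta$ is square free, each primitive isotropic vector $f\in N$ gives a splitting
$N=U\oplus(-L)$. Here, $L$ is in the genus of $-2E_8\oplus T$. Write vectors as
$(k,l,w)$, of square $2kl-|w|^2$, so that $f=(0,1,0)$. The stabilizer of~$f$ is
$L\rtimes O(L)$, where $z\in L$ acts by the \emph{translation} $w\mapsto w+kz$.

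Modulo translations, the roots with $r\cdot f=k\ge1$ correspond to the classes
$w\in L/kL$ with $\frac12|w|^2\equiv1\bmod k$. Their number $n_k$ does not depend
on~$f$. Using Gauss sums and the local unimodular summand of rank~$16$, we get
$n_k\ge k^{17}(1-\sum_{q\ge2}q^{-7})\gg k^{17}$. Each class has weight $1/|O(L)|$ in
$M(B_{0,k})$. Hence, by Lemma~\ref{lem.good} with $n=0$, there is a vector~$f$ for
which at least $\frac12\sum_{k\le k_0}n_k\gg k_0^{18}$ classes with $k\le k_0$ form
good pairs with~$f$. In particular, no root is orthogonal to~$f$.

The form $\frac12|w|^2$ on~$L$ represents all residues modulo~$m$, as so does that
of~$E_8$. Hence, there is a vector $h=(m,l_0,w_0)$ of square~$2n$. For $v=(k,l,w)$
with $k\ge1$, we have
\begin{equation}\label{eq.degree}
v\cdot h=\frac{kn}m+\frac{mv^2}{2k}+\frac{km}2\Bigl|\frac wk-\frac{w_0}m\Bigr|^2.
\end{equation}
Since $n>m^2\ge9$, all roots with $k\ge1$ have positive degree, and so do the
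isotropic vectors with $k\ge1$, the latter of degree more than~$2$. Besides,
$f\cdot h=m\ge3$. Thus, there are no vectors as in~\eqref{eq.bad}. Up to $\pm W$, the
class $h$ is very ample, and the positive roots are those with $r\cdot f>0$. By
\S\ref{s.cone}, the roots forming good pairs with~$f$ are walls.

By~\eqref{eq.degree}, a root with $1\le k\le k_0$ has degree at most~$d$ whenever
$|w/k-w_0/m|^2\le2n/m^2$. The covering radius of~$L$ is $O(\sqrt\Delta)$, so each
class has $\gg(n/m^2)^9\Delta^{-1/2}$ such representatives. Altogether, we obtain
\[
\gg k_0^{18}(n/m^2)^9\Delta^{-1/2}\gg(d^2/n)^9\Delta^{-1/2}
\]
curves.
\end{proof}

\section{Proof of the theorems}

Below, $x$ and $\tau$ are as in~\eqref{eq.x}. In \S\ref{proof.exact} and
\S\ref{proof.asymptotic}, implied constants may depend on~$n$; thus, $Z(x)\ll\Delta$
and $\tau=\log d+O(1)$.

\subsection{Proof of Theorem~\ref{th.exact}}\label{proof.exact}
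The lower bound is~\eqref{eq.lower}. For the upper bound, let $K$ be the lattice
$h^\perp\subset N$ with the sign of the form reversed. One has $\det K\asymp\Delta$.
The map $r\mapsto2nr-dh$ embeds the roots of degree~$d$ into the set of vectors
of~$K$ of square~$2m$, where $m:=nd^2+4n^2$. The image of~$r$ has
direction~$\omega_r$.

Fix a small $\delta>0$. If $\rho\le19$ or $\Delta\ge d^\delta$, Lemma~\ref{lem.sphere}
gives $o(d^{17}/\log d)$ roots. Otherwise, $K$ is a primitive sublattice of corank~$3$
in the unimodular lattice $H_2(X)$, so Lemma~\ref{lem.caps} applies. Put
$t:=\frac1{200}\log d$, and consider the caps of radius
$\theta:=c\varrho(x)e^{-2t}\asymp d^{-1/100}$ about the directions~$\omega_r$ of the
walls of degree~$d$. By Lemma~\ref{lem.convex}, their union has measure at
most~$p_t$. By Lemma~\ref{lem.caps}, each direction lies in
$O(\theta^{18}d^{17}\Delta^{-1/2})$ caps. Therefore, the number of walls of degree~$d$
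is $O(d^{17}\Delta^{-1/2}p_t)$. For $\delta$ small enough, \eqref{eq.decay} with
$t'=t/2$ and Lemma~\ref{lem.eps} bound this by a constant times
\[
d^{17}\bigl(\eps e^{-\eps t/2}+d^{-c}\bigr)\ll d^{17}/\log d.\eqno\qedsymbol
\]

\subsection{Proof of Theorem~\ref{th.asymptotic}}\label{proof.asymptotic}
Consider a sequence of surfaces with $d\to\infty$. By Proposition~\ref{prop.upper},
after passing to a subsequence, either $\nu(x,\tau)=o(d^{18}/\log d)$, or $\rho=20$ and
$\Delta\asymp\tau^2$. In the latter case, use \eqref{eq.decay} with $t'=\sqrt\tau$ and
Proposition~\ref{prop.count} with $\theta\to0$ slowly. Since
$\beta\sinh^{18}\tau=d^{18}/(437580\,n^9)$, we get
\begin{equation}\label{eq.final}
\nu(x,\tau)=\frac{d^{18}}{437580\,n^9\tau}
\Bigl(\eps\tau e^{-\eps\tau}\,p_{\sqrt\tau}(x)+o(1)\Bigr).
\end{equation}
The upper bound follows from $ue^{-u}\le1/e$. It remains to find surfaces with
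$\eps\tau\to1$ and $p_{\sqrt\tau}(x)\to1$; the dichotomy above will then also prove the
last statement of the theorem.

For $N=N_{4D-1}$, the singular series $\fS([-2])$ is a sum over $q\ge1$ of terms that
depend on $D\bmod q$ only and have modulus at most $q^{-8}$. Hence, it tends to a
fixed positive limit as $j\to\infty$, uniformly over all $D$ divisible by~$j!$.
Letting $j$ grow slowly, we can choose $D$ so that $\kappa\tau\to1$. By
Lemma~\ref{lem.eps}, also $\eps\tau\to1$.

Choose $h$ at random, as in~\eqref{eq.lower}. By~\eqref{eq.mass}, the expected number
of roots of degree~$i$ is $O\bigl((1+i)^{17}/\tau\bigr)$, and that of vectors as
in~\eqref{eq.bad} is $O(1/\tau)$. By~\eqref{eq.cross}, the rays meeting the mirror of a
root of degree~$i$ have measure $O\bigl((1+i)^{-18}\bigr)$. The sum of these measures
over the roots with $t_r\le\sqrt\tau$ has expectation
\[
\ll\frac1\tau\sum_{0\le i\ll e^{\sqrt\tau}}\frac1{1+i}\ll\tau^{-1/2}.
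\]
By Markov's inequality and~\eqref{eq.prim}, there is a primitive~$h$ for which this
sum is at most $\tau^{-1/4}$ and there are no vectors as in~\eqref{eq.bad}. Up to
$\pm W$, this class is very ample, and $p_{\sqrt\tau}(x)\ge1-\tau^{-1/4}$. \qed

\subsection{Proof of Theorem~\ref{th.uniform}}\label{proof.uniform}
We start with the lower bound. If $d^2/n$ is bounded, it suffices to know that there
are $K3$-surfaces of any degree containing a line, see~\cite{Dlines}. Otherwise, for
$n\ge\sqrt d$, use Proposition~\ref{prop.cusp}. For $n\le\sqrt d$, sum the
expectations~\eqref{eq.lower} over all degrees between $d/2$ and~$d$, using the same
lattice~$N_\Delta$.

The upper bound follows from~\eqref{eq.packing} if $d/n$ is bounded or $\rho\le19$.
Thus, assume that $\rho=20$ and $d/n$ is large. Put $t_0:=\frac12\log n$ and
$s:=\tau-t_0=\log(d/n)+O(1)$. We need to show that $\nu(x,\tau)\ll e^{18\tau}/s$.

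First, we claim that, for $H\ge1$,
\begin{equation}\label{eq.height}
\sigma\{\omega\mid Y(x_{t_0}(\omega))>H\}\ll H^{-9}.
\end{equation}
Indeed, a vector $u\in N$ with $|u|_y<1$ is isotropic. Let $u$ run over the primitive
isotropic vectors positive on~$\HH$. The horoballs $\{y\mid|u|_y<1\}$ are disjoint,
because $1\le u\cdot u'\le|u|_y|u'|_y$ for $u\ne u'$. If $\omega$ is at
angle~$\vartheta$ to the direction of~$u$, the inequality $|u|_{x_{t_0}(\omega)}<b$
reads
\[
\sin^2\frac\vartheta2<z_u(b):=\frac{b/|u|_x-e^{-t_0}}{2\sinh t_0}.
\]
Since $|u|_x\ge e^{-t_0}$, we have $z_u(1)\le1$. Besides, $z_u(1/H)\le z_u(1)/H$. For
$0\le z\le1$, the cap $\sin^2(\vartheta/2)<z$ has measure $\asymp z^9$. Summing
over~$u$, we obtain~\eqref{eq.height}.

Now, choose a maximal $1$-separated subset $\{y_i\}$ of the set of points
$x_{t_0}(\omega_r)$, where $r$ runs over the walls with $t_0<t_r\le\tau$. By
Lemma~\ref{lem.convex}, $y_i\in\bar\Omega$, and
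\[
\nu(x,\tau)\le\nu(x,t_0)+\sum_i\nu(y_i,s+1).
\]
The first term and the number of points~$y_i$ are both $O(e^{18t_0})$. Let
$H:=e^{\eta s/30}$, with $\eta$ as in Proposition~\ref{prop.upper}. Since $\log Y$ is
$1$-Lipschitz, \eqref{eq.height} shows that only $O(e^{18t_0}H^{-9})$ points have
$Y(y_i)>H$. By~\eqref{eq.packing}, they contribute $O(e^{18\tau}H^{-9})$.

Let $Y(y_i)\le H$. Then $O(H^{20})$ mirrors pass within distance~$2$ of~$y_i$.
Comparing volumes, we find a point~$y$ in the unit ball about~$y_i$ at distance
$\gg H^{-20}$ from all mirrors. Replace $y$ with its $W$-image in~$\Omega$; this does
not increase the distance to $y_i\in\bar\Omega$. Then $Y(y)/\varrho(y)\ll H^{21}$, and
Proposition~\ref{prop.upper} gives
\[
\nu(y_i,s+1)\le\nu(y,s+2)\ll e^{18s}/s.
\]
Summing up, we get $\nu(x,\tau)\ll e^{18\tau}/s$. \qed

\end{document}
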